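\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}_h}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ct}{c_{\parallel}}
\newcommand{\cn}{c_{\perp}}
\newcommand{\tb}{\bar\theta}
\newcommand{\tr}{\hat\theta}
\newcommand{\dtb}{\dot{\bar\theta}}
\newcommand{\dtr}{\dot{\hat\theta}}
\newcommand{\ddtb}{\ddot{\bar\theta}}
\renewcommand*{\d}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{The $N$-link model for slender rods in a viscous fluid:\\ optimal convergence rates for finite-energy data, uniformly in time}
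\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N$-link model replaces an inextensible elastic filament in a viscous fluid by $N$ rigid segments of length $h$ joined by torsional springs. Alouges, Lefebvre-Lepot, Levillain and Moreau proved that, if the initial bending energies are bounded, a subsequence of its solutions converges weakly, on bounded time intervals, to a solution of the elastohydrodynamics equations. Under the same energy bound, and with no further regularity, we determine the exact order of convergence. For a free or pinned filament, the $L^2$ error on the position is bounded by a constant times the initial error plus $h^2$, uniformly on the whole time half-line. After any positive time, the same holds for velocities, contact forces and moments. For a clamped filament the order is $h$. Both orders are optimal for every initial curve that is not straight. Finally, the energy bound cannot be weakened: convergence may fail if the initial energies diverge, however slowly.
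\end{abstract}

\textbf{Keywords:} filament elastohydrodynamics, $N$-link model, inextensibility, optimal error estimates, nonsmooth data.

\section{Introduction}

The motion of a flagellum, or of any thin elastic fiber at low Reynolds number, results from a balance between bending and viscous drag. The simplest description couples an inextensible Euler--Bernoulli rod with the local drag law of Resistive Force Theory \cite{GH}. It gives a fourth-order parabolic system in which the tension is a Lagrange multiplier. A popular way to compute with it is the $N$-link model \cite{ADGZ,MGG}, a chain of rigid segments on which the drag is integrated exactly and in which inextensibility holds by construction.

The continuous system is now well understood. For isotropic drag it is the curve-straightening flow studied by Koiso \cite{Koiso} and Oelz \cite{Oelz}. For anisotropic drag, Mori and Ohm \cite{MO} proved local well-posedness, and global well-posedness for small data. Albritton and Ohm \cite[Theorem 1.1]{AO} then used the gradient flow structure to prove global well-posedness in $H^2$ and convergence to equilibrium, for free ends and for closed loops.

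Less is known about the passage from the chain to the rod. The closest work is that of Alouges, Lefebvre-Lepot, Levillain and Moreau \cite{ALLM}. They show that the $N$-link model is globally well posed and that, for bounded initial energies, a subsequence converges weakly on each bounded time interval \cite[Theorems 2.1 and 2.2]{ALLM}. Their proof is by compactness and gives no rate. They also ask whether solutions are unique in the class that they obtain. For a different scheme, based on cubic splines, and for isotropic drag, Bartels, Deckelnick and Schneider \cite{BDS} proved a quasi-optimal error estimate. It holds on bounded time intervals and assumes, among other things, that the velocity belongs to $L^\infty(0,T;H^4)$. To our knowledge, no rate has been proved for the $N$-link model, even for smooth solutions.

In this paper we find the order of convergence for the three boundary conditions considered in \cite{ALLM}, assuming only the energy bound. The order is two for a free or pinned filament and one for a clamped filament, with constants independent of time (Theorem \ref{thm:main}). This yields convergence of the whole family, and a necessary and sufficient condition for strong convergence in the spaces of \cite{ALLM} (Corollary \ref{cor}). Neither the orders nor the energy bound can be improved (Theorem \ref{thm:sharp}).

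We write both models as gradient flows for the tangent angle, which removes the tension. We then build a continuous angle from the discrete one and show that it solves the continuous equation up to a small residual. The gradient flow viewpoint is that of \cite{AO,ALLM}. Reconstructions are a standard tool of a posteriori analysis \cite{MN}, and time weights are a standard tool for nonsmooth data \cite{Thomee}. The main difficulty is that second order is borderline for finite-energy data: two terms of the residual, estimated directly, lose a factor $|\log h|$. We remove the first loss by using a spectral reconstruction, and the second by a weighted space-time estimate.

Section \ref{sec:form} presents the models and the results. Section \ref{sec:energy} derives the consequences of energy dissipation. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:disc} lists some open questions.

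\section{Problem formulation and main results}\label{sec:form}

We choose units in which the length and the bending stiffness equal $1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(0,1)$, $\|\cdot\|_*$ for the dual norm of $H^1(0,1)$, and $Q_T=[0,T]\times[0,1]$. A dot denotes a time derivative.

\subsection{Continuous model}

Given drag coefficients $\ct,\cn>0$, let
\[
\tau(\theta)=(\cos\theta,\sin\theta)^\intercal,\qquad \nu(\theta)=(-\sin\theta,\cos\theta)^\intercal,\qquad K(\theta)=\ct\,\tau\tau^\intercal+\cn\,\nu\nu^\intercal .
\]
The position $r(t,s)\in\R^2$, the contact force $n(t,s)\in\R^2$ and the bending moment $m(t,s)\in\R$ satisfy
\begin{equation}\label{eq:cont}
r_s=\tau(\theta),\qquad n_s=K(\theta)\dot r,\qquad m_s+\nu(\theta)\cdot n=0,\qquad m=\theta_s .
\end{equation}
At $s=1$ we impose $n=0$ and $m=0$. The end $s=0$ is one of the following:
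\begin{itemize}
\item \emph{free}: $n=0$ and $m=0$;
\item \emph{pinned}: $r=0$ and $m=0$;
\item \emph{clamped}: $r=0$ and $\theta=0$.
\end{itemize}
As in \cite{ALLM}, a \emph{solution} on $[0,T]$ is a triple with
\begin{equation}\label{eq:class}
r\in H^1(Q_T)\cap L^2(0,T;H^2),\qquad m,n\in L^2(0,T;H^1),
\end{equation}
which satisfies \eqref{eq:cont} and the boundary conditions for almost every $t$. Its energy is $\E(t)=\frac12\|\theta_s(t)\|^2$.

\subsection{$N$-link model}

Let $N\ge2$, $h=1/N$ and $L_i=((i-1)h,ih)$. The $i$-th link joins $r_i$ to $r_{i+1}=r_i+h\tau(\theta_i)$, where $\theta_i\in\R$. The equations of \cite{ALLM} are
\begin{equation}\label{eq:Nlink}
\left\{\begin{aligned}
&n_{i+1}-n_i=hK(\theta_i)\,\frac{\dot r_i+\dot r_{i+1}}2, &&1\le i\le N,\\
&m_{i+1}-m_i+h\,\nu(\theta_i)\cdot\frac{n_i+n_{i+1}}2-\frac{h^3}{12}\cn\dot\theta_i=0, &&1\le i\le N,\\
&m_i=(\theta_i-\theta_{i-1})/h, &&2\le i\le N,
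\end{aligned}\right.
\end{equation}
with $n_{N+1}=0$ and $m_{N+1}=0$. At the first end we impose $n_1=0$, $m_1=0$ (free), or $r_1=0$, $m_1=0$ (pinned), or $r_1=0$, $\theta_1=0$ (clamped).

We denote by $r^h,m^h,n^h$ the continuous piecewise affine functions with values $r_i,m_i,n_i$ at $s=(i-1)h$. Let $\W$ be the space of functions $\eta$ that take a constant value $\eta_i$ on each $L_i$, and let $P$ be the $L^2$ projection onto $\W$. The angles $\theta_i$ define a function $\tb\in\W$. For $\eta,\psi\in\W$ we set
\[
a_h(\eta,\psi)=\frac1h\sum_{i=2}^N(\eta_i-\eta_{i-1})(\psi_i-\psi_{i-1}),\qquad |\eta|_{1,h}^2=a_h(\eta,\eta),\qquad \|\eta\|_{1,h}^2=\|\eta\|^2+|\eta|_{1,h}^2 .
\]
The discrete energy is $\E_h=\frac12|\tb|_{1,h}^2$.

\subsection{Variational expression}

In the free case, let $Z=\R^2$ and let $Gf$ be the primitive of $f$ with zero mean. In the other two cases, let $Z=\{0\}$ and $Gf(s)=\int_0^sf$. A configuration is a pair $X=(x,\theta)$ with $x\in Z$, and its curve is $r=x+G\tau(\theta)$. A variation $U=(\xi,\psi)$ of $X$ produces a velocity field $v_\theta(U)$, and the drag defines a bilinear form on variations:
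\[
v_\theta(U)=\xi+G\big(\nu(\theta)\psi\big),\qquad b_\theta(U,U')=\int_0^1K(\theta)\,v_\theta(U)\cdot v_\theta(U')\d s .
\]
We call $\psi\in H^1$ (resp.\ $\psi\in\W$) \emph{admissible} if $\psi(0)=0$ (resp.\ $\psi_1=0$) in the clamped case; in the other cases there is no condition. Let $V\subset Z\times H^1$ and $V_h\subset Z\times\W$ be the spaces of pairs with admissible second component. We use the norms
\[
|U|_V^2=|\xi|^2+\|\psi\|_{H^1}^2,\qquad |U|_H^2=|\xi|^2+\|G\psi\|^2,
\]
and $H$ denotes the completion of $Z\times L^2$ for the second one.

For a solution of \eqref{eq:Nlink}, put $q(s)=-\int_s^1K(\tb)\dot r^h$. By the force balance, $q$ takes the values $n_i$ at the nodes. On $L_i$ it is a quadratic polynomial with $q_{ss}=\cn\dot\theta_i\nu(\theta_i)$, so that
\[
\int_{L_i}q=\frac h2(n_i+n_{i+1})-\frac{h^3}{12}\cn\dot\theta_i\,\nu(\theta_i).
\]
The first two lines of \eqref{eq:Nlink} therefore read
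\begin{equation}\label{eq:q}
q_s=K(\tb)\dot r^h,\qquad m^h_s=-\nu(\tb)\cdot Pq .
\end{equation}
Let $X^h=(x^h,\tb)\in V_h$ be the configuration of the chain. Multiplying the first equation by $v_{\tb}(U)$ and integrating by parts, we get
\begin{equation}\label{eq:varh}
b_{\tb}(\dot X^h,U)+a_h(\tb,\psi)=0\qquad\text{for all }U=(\xi,\psi)\in V_h .
\end{equation}
Conversely, given a solution of \eqref{eq:varh}, define $q$ and $m^h$ by integrating \eqref{eq:q} from $s=1$. The same computation returns the constitutive law and the conditions at $s=0$. The continuous counterpart of \eqref{eq:varh}, justified in Proposition \ref{prop:weak}, is
\begin{equation}\label{eq:var}
b_\theta(\dot X,U)+(\theta_s,\psi_s)=0\qquad\text{for all }U=(\xi,\psi)\in V .
\end{equation}

\subsection{Main results}

An \emph{initial curve} is a map $r^0=x^0+G\tau(\theta^0)$ with $(x^0,\theta^0)\in V$. In other words, it is any unit-speed $H^2$ curve that respects the pin or the clamp, if there is one. Our only assumption is that, for some $\Lambda>0$,
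\begin{equation}\label{eq:hyp}
\E^0:=\tfrac12\|\theta^0_s\|^2\le\Lambda,\qquad \E_h(0)\le\Lambda .
\end{equation}
We set
\[
\delta_h=\|r^h(0)-r^0\|,\qquad p=\begin{cases}2&\text{in the free and pinned cases,}\\ 1&\text{in the clamped case.}\end{cases}
\]
Throughout, $C$ and $c$ are positive constants that depend only on $\Lambda,\ct,\cn$. Constants $C_{t_0}$ may also depend on $t_0$.

\begin{theorem}[Convergence rates]\label{thm:main}
For every initial curve $r^0$, System \eqref{eq:cont} has a global solution with $r(0)=r^0$, which is unique in the class \eqref{eq:class} for every $T$. For every $N\geq2$, every solution of \eqref{eq:Nlink} such that \eqref{eq:hyp} holds satisfies
\begin{equation}\label{eq:main1}
\sup_{t\ge0}\|r^h(t)-r(t)\|+\Big(\int_0^\infty\|m^h-m\|^2\d t\Big)^{1/2}\le C(\delta_h+h^p).
\end{equation}
Moreover, for every $t_0>0$,
\begin{align}
\sup_{t\ge t_0}\Big(\|\dot r^h-\dot r\|+\|m^h-m\|+\|n^h-n\|\Big)&\le C_{t_0}(\delta_h+h^p),\label{eq:main2}\\
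\sup_{t\ge t_0}\Big(\|r^h_s-r_s\|+\|m^h_s-m_s\|+\|n^h_s-n_s\|\Big)&\le C_{t_0}(\delta_h+h).\label{eq:main3}
\end{align}
The discrete initial data can always be chosen so that $\E_h(0)\le\E^0$ and $\delta_h\le Ch^p$.
\end{theorem}

For free ends, global well-posedness in $H^2$ is due to \cite{AO}. We give an independent proof because we need quantitative bounds, the two other boundary conditions, and uniqueness in the class \eqref{eq:class}, which was the question raised in \cite{ALLM}.

The hypotheses of \cite[Theorem 2.2]{ALLM} are $r^0\in C^2$, \eqref{eq:hyp} and $\delta_h\to0$. Its conclusion can now be completed as follows.

\begin{corollary}[Strong convergence]\label{cor}
Assume \eqref{eq:hyp} and $\delta_h\to0$, and let $T>0$. The whole family $(r^h,m^h,n^h)$ converges weakly to $(r,m,n)$ in $H^1(Q_T)\times L^2(0,T;H^1)\times L^2(0,T;H^1)$. The convergence is strong if and only if $\E_h(0)\to\E^0$.
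\end{corollary}

\begin{theorem}[Optimality]\label{thm:sharp}
In Points 1 and 2, let $r^0$ be any initial curve with $\E^0>0$, and let the discrete initial data be any family satisfying \eqref{eq:hyp}.
\begin{enumerate}
\item In the free and pinned cases, for every $t>0$ and each $f\in\{r,\dot r,m,n\}$,
\[
\liminf_{h\to0}\,h^{-2}\|f^h(t)-f(t)\|>0 .
\]
\item In the clamped case, $\displaystyle\liminf_{h\to0}\,h^{-1}\sup_{t\ge0}\|r^h(t)-r(t)\|>0$.
\item In the free case, let $r^0$ be a straight segment, so that $r(t)=r^0$ for all $t$. For any sequence of positive numbers $\Lambda_N\to\infty$, there are discrete initial data such that $\E_h(0)\le\Lambda_N$, $r^h(0)\to r^0$ in $H^1$, and
\[
\liminf_{h\to0}\|r^h(t)-r(t)\|>0\qquad\text{for every }t>0 .
\]
\end{enumerate}
\end{theorem}

\section{Energy dissipation}\label{sec:energy}

We use the classical one-dimensional inequalities
\begin{equation}\label{eq:interp}
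\|\eta\|^2\le C\|G\eta\|\,\|\eta\|_{H^1},\qquad \|\eta\|_\infty^2\le C\|\eta\|\,\|\eta\|_{H^1}.
\end{equation}
The first one is $\|u_s\|^2\le C\|u\|\|u\|_{H^2}$ for $u=G\eta$. It implies $|U|_V\le C(\|\psi_s\|+|U|_H)$. The adjoint of $G$ is $G^*g(s)=\int_s^1g$, where the mean of $g$ is first subtracted in the free case. Hence $G^*$ is bounded from $L^2$ to $H^1$, $G^*g(1)=0$, and
\[
\|Gf\|\le C\|f\|_*\le C\|f\|_{L^1}.
\]
For $\eta\in\W$, the function $G\eta$ is piecewise affine with slope $\eta$, so
\begin{equation}\label{eq:inverse}
h\|\eta\|\le\sqrt{12}\,\|G\eta\| .
\end{equation}
The functions $\tau,\nu,K$ are $2\pi$-periodic. When we estimate them at a given time, we may therefore shift the angle by a multiple of $2\pi$ and treat an energy bound as a bound on $\|\theta\|_{H^1}$ or $\|\tb\|_{1,h}$.

\subsection{Reconstruction of the angle}

We define linear maps $\eta\mapsto\hat\eta$ from $\W$ to $H^1$ and $\psi\mapsto J\psi$ from $H^1$ to $\W$. Both preserve admissibility.
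\begin{itemize}
\item \emph{Free and pinned cases.} We take $J=P$ and $\hat\eta=\Pi\eta$, where $\Pi$ is the $L^2$ projection onto the span of the functions $e_k(s)=\cos k\pi s$, $0\le k<N$.
\item \emph{Clamped case.} We take $(J\psi)_i=\psi((i-1)h)$. The function $\hat\eta$ is continuous and piecewise affine, with $\hat\eta((i-1)h)=\eta_i$ for $1\le i\le N$ and $\hat\eta(1)=\eta_N$.
\end{itemize}
Let $I_h$ denote piecewise affine interpolation at the nodes. Define $\Delta_h:\W\to\W$ by $(\Delta_h\eta,\psi)=-a_h(\eta,\psi)$ for all $\psi\in\W$.

\begin{lemma}[Reconstruction]\label{lem:rec}
Let $\eta\in\W$ and $\psi\in H^1$.
\begin{enumerate}
\item We have $\|\hat\eta_s\|=|\eta|_{1,h}$, $\|\hat\eta\|\le C\|\eta\|$, $|J\psi|_{1,h}\le\|\psi_s\|$, and
\[
\frac{\|\hat\eta-\eta\|}h+\frac{\|\hat\eta-\eta\|_*}{h^p}\le C|\eta|_{1,h},\qquad
\frac{\|J\psi-\psi\|}h+\frac{\|J\psi-\psi\|_*}{h^p}\le C\|\psi_s\| .
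\]
\item If $\eta$ is admissible, then $|(\hat\eta-\eta,f)|\le Ch\|\eta\|\|f_s\|$ for all $f\in H^1$ with $f(1)=0$. Moreover, $\|G\hat\eta\|\le C\|G\eta\|$.
\item In the clamped case, $a_h(\eta,J\psi)=(\hat\eta_s,\psi_s)$.
\item In the free and pinned cases, $(I_h\hat\eta_s)_s=\Delta_h\eta$ and $a_h(\eta,J\psi)=(I_h\hat\eta_s,\psi_s)$. Moreover,
\begin{gather*}
\|I_h\hat\eta_s-\hat\eta_s\|\le Ch^2|\Delta_h\eta|_{1,h},\qquad
\|\hat\eta_{ss}\|+\frac{\|P\hat\eta-\eta\|}{h^2}+\frac{\|\hat\eta-\eta\|_\infty}{h}\le C\|\Delta_h\eta\|,\\
\|f-\Pi f\|\le Ch^{3/2}\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}\qquad\text{for all }f\in H^2 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Free and pinned cases.} Let $\bar e_k\in\W$ take the values of $e_k$ at the midpoints of the cells. The $\bar e_k$, $0\le k<N$, form the discrete cosine basis of $\W$. They are orthogonal, $\|\bar e_k\|=\|e_k\|$, and
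\[
Pe_k=\gamma_k\bar e_k,\qquad -\Delta_h\bar e_k=\lambda_k\bar e_k,\qquad \gamma_k=\frac{\sin(k\pi h/2)}{k\pi h/2}\in\Big[\frac2\pi,1\Big],\qquad\lambda_k=(k\pi\gamma_k)^2 ,
\]
with $\gamma_0=1$. Since $(\bar e_k,e_j)=(\bar e_k,Pe_j)$, we have $\Pi\bar e_k=\gamma_ke_k$. Thus $\eta=\sum d_k\bar e_k$ gives
\[
\hat\eta=\sum\gamma_kd_ke_k,\qquad P\hat\eta=\sum\gamma_k^2d_k\bar e_k,\qquad\|\eta-\hat\eta\|^2=\sum(1-\gamma_k^2)d_k^2\|e_k\|^2 .
\]
As $1-\gamma_k^2\le Ch^2\lambda_k$, Parseval's identity gives $\|\hat\eta_s\|=|\eta|_{1,h}$, the stated $L^2$ bounds on $\hat\eta$, $\hat\eta-\eta$, $\hat\eta_{ss}$ and $P\hat\eta-\eta$, and also $\|\hat\eta_{sss}\|\le C|\Delta_h\eta|_{1,h}$. The last bound yields the estimate on $I_h\hat\eta_s-\hat\eta_s$. Since $\hat\eta_s(0)=0$,
\[
\|\hat\eta-\eta\|_\infty\le h\|\hat\eta_s\|_\infty+h^{-1/2}\|P\hat\eta-\eta\|\le Ch\|\Delta_h\eta\| .
\]
A computation on each $\bar e_k$ shows that $\hat\eta_s(ih)=(\eta_{i+1}-\eta_i)/h$ for $0<i<N$, and $\hat\eta_s$ vanishes at both ends. This proves the two identities of Point 4.

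The difference $(P\psi)_{i+1}-(P\psi)_i$ is the integral of $\psi_s$ against the hat function of the node $ih$. Hence $|P\psi|_{1,h}\le\|\psi_s\|$. Next, $\|f-\Pi f\|+\|f-Pf\|\le Ch\|f_s\|$ for $f\in H^1$, while
\[
(\hat\eta-\eta,f)=(\hat\eta-\eta,f-\Pi f),\qquad (P\psi-\psi,f)=(P\psi-\psi,f-Pf).
\]
This gives the rest of Point 1 and the first claim of Point 2.

For $f\in H^2$, two integrations by parts in the cosine coefficients give
\[
\|f-\Pi f\|\le C\big(h^{3/2}\|f_s\|_\infty+h^2\|f_{ss}\|\big).
\]
If $h\|f\|_{H^2}\le\|f\|_{H^1}$, the last claim of Point 4 follows from this and \eqref{eq:interp}. Otherwise it follows from $\|f-\Pi f\|\le Ch\|f_s\|$.

\textbf{Clamped case.} Points 1 and 3 follow directly from the definitions, since $p=1$ and $\|\cdot\|_*\le\|\cdot\|$. For Point 2, put $f_i=\int_{L_i}(s/h-i+1)f(s)\d s$. As $\eta_1=0$,
\[
(\hat\eta-\eta,f)=\sum_{i=1}^{N-1}(\eta_{i+1}-\eta_i)f_i=\eta_Nf_{N-1}-\sum_{i=2}^{N-1}\eta_i(f_i-f_{i-1}).
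\]
We have $|f_i-f_{i-1}|\le Ch^{3/2}\|f_s\|_{L^2(L_{i-1}\cup L_i)}$, and $|f_{N-1}|\le Ch^{3/2}\|f_s\|$ because $f(1)=0$. The Cauchy--Schwarz inequality gives the first claim.

In all cases, the choice $f=G^*g$ gives $\|G(\hat\eta-\eta)\|\le Ch\|\eta\|$, and \eqref{eq:inverse} completes Point 2.
\end{proof}

To compare nonlinear expressions in $\hat\eta$ and in $\eta$, we use the space $\A=H^1\times L^\infty$, with componentwise operations and the norm
\[
\|(f,g)\|_\A=\|f\|_{H^1}+\|g\|_\infty+h^{-1}\|f-g\|+h^{-p}\|f-g\|_* .
\]

\begin{lemma}[Nonlinear expressions]\label{lem:alg}
Uniformly in $h$, the product of $\A$ is bounded, $G$ is bounded on $\A$, and $\tau,\nu,K$ define smooth maps on $\A$ whose derivatives of each order are bounded on bounded sets. Moreover,
\[
\|(\hat\eta,\eta)\|_\A\le C\|\eta\|_{1,h},\qquad \|(\psi,J\psi)\|_\A\le C\|\psi\|_{H^1},
\]
and every $(f,g)\in\A$ satisfies
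\begin{equation}\label{eq:gain}
\Big|\int_0^1(f-g)\Big|+\|G(f-g)\|\le Ch^p\|(f,g)\|_\A .
\end{equation}
\end{lemma}

\begin{proof}
For the $L^2$ norm of a product, write $ff'-gg'=f(f'-g')+g'(f-g)$. For the dual norm, write
\[
ff'-gg'=f(f'-g')+f'(f-g)-(f-g)(f'-g').
\]
Multiplication by an $H^1$ function is bounded for $\|\cdot\|_*$, and the last term is $O(h^2)$ in $L^1$. So the product is bounded, and the claim on $\tau,\nu,K$ follows from their power series. Estimate \eqref{eq:gain} follows from $\|Gf\|\le C\|f\|_*$, and it implies that $G$ is bounded on $\A$. The two remaining bounds come from Point 1 of Lemma \ref{lem:rec}.
\end{proof}

From now on, $\tr$ is the reconstruction of $\tb$, $\hat X=(x^h,\tr)$ and $\hat r=x^h+G\tau(\tr)$. The energy of $\tr$ is exactly $\E_h$. As long as $\E_h\le\Lambda$, Lemma \ref{lem:alg} gives
\begin{equation}\label{eq:rhat}
\|\hat r-r^h\|\le Ch^p .
\end{equation}
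In the same way, the \emph{canonical data} $X^h(0)=(x^0,J\theta^0)$ satisfy $\E_h(0)\le\E^0$ and $\delta_h\le Ch^p$. This proves the last sentence of Theorem \ref{thm:main}.

\subsection{The dissipation form}

\begin{lemma}\label{lem:b}
\begin{enumerate}
\item For $f\in H^1$ and $\eta\in L^2$, we have $\|G(f\eta)\|\le C\|f\|_{H^1}\|G\eta\|$. For $f,\eta\in\W$, we have $\|G(f\eta)\|\le C\|f\|_{1,h}\|G\eta\|$. For admissible $\eta\in\W$, we have $\|\eta\|^2\le C\|G\eta\|\|\eta\|_{1,h}$.
\item The maps $\theta\mapsto v_\theta$ and $\theta\mapsto b_\theta$ are smooth from $H^1$ to the bounded operators $H\to L^2$ and to the bounded bilinear forms on $H$. On the set of angles of energy at most $\Lambda$, their derivatives of each order are bounded, and $b_\theta(U,U)\ge c|U|_H^2$. The same holds, uniformly in $h$, for $\theta\in(\W,\|\cdot\|_{1,h})$ and $U\in(V_h,|\cdot|_H)$.
\item Let $X,X'\in V$ have energies at most $\Lambda$ and curves $r,r'$. Then $\|r-r'\|\le C|X-X'|_H$. Conversely, $|X-X'|_H\le C\|r-r'\|$ after a suitable multiple of $2\pi$ is added to $\theta'$. No shift is needed in the clamped case, or if $\|\theta-\theta'\|_\infty\le2$.
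\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Point 1.} The function $G(f\eta)$ equals $fG\eta-G(f_sG\eta)$, minus the mean of $fG\eta$ in the free case. This gives the first bound. For $f,\eta\in\W$, write $f=\hat f+(f-\hat f)$ and note that, by \eqref{eq:inverse},
\[
\|(f-\hat f)\eta\|_{L^1}\le Ch|f|_{1,h}\|\eta\|\le C|f|_{1,h}\|G\eta\| .
\]
For the last bound, apply \eqref{eq:interp} to $\hat\eta$, and use Lemma \ref{lem:rec} together with $\|\eta-\hat\eta\|^2\le Ch\|\eta\|\,|\eta|_{1,h}$ and \eqref{eq:inverse}.

\textbf{Point 2.} Both $H^1$ and $(\W,\|\cdot\|_{1,h})$ are algebras embedded in $L^\infty$, with uniform constants. Smoothness and the upper bounds thus follow from Point 1. For coercivity, note that $\|v_\theta(U)\|^2=|\xi|^2+\|G(\nu(\theta)\psi)\|^2$, and apply Point 1 to $\psi=\nu(\theta)\cdot(\nu(\theta)\psi)$.

\textbf{Point 3.} Let $\phi=\theta-\theta'$ and $w=\tau(\theta)-\tau(\theta')$, so that $\|r-r'\|^2=|x-x'|^2+\|Gw\|^2$. We have
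\[
w=\phi\int_0^1\nu(\theta'+z\phi)\d z,\qquad\text{and}\qquad\phi=\frac{\phi}{\sin\phi}\,\nu(\theta')\cdot w\quad\text{if }\|\phi\|_\infty\le2 .
\]
By Point 1, the first identity gives the direct bound, and the second gives the converse when $\|\phi\|_\infty\le2$. If $\|w\|_\infty\le1$, a shift brings us to this situation. If $\|w\|_\infty>1$, then $\|Gw\|\ge c$ by \eqref{eq:interp}, while $\|G\phi\|\le C$ after a shift ensuring $|\phi(0)|\le\pi$.
\end{proof}

By Point 2, \eqref{eq:varh} is a smooth ordinary differential equation on $V_h$. Its solutions are global, as in \cite[Theorem 2.1]{ALLM}, because the energy decreases and $\dot X^h$ is bounded when the energy is.

\subsection{Estimates for the $N$-link model}

Let $D_h=b_{\tb}(\dot X^h,\dot X^h)$ be the dissipation. It is comparable to $\|\dot r^h\|^2$ and to $|\dot X^h|_H^2$. We write $\sigma=\min(t,1)$.

\begin{proposition}[Decay and smoothing]\label{prop:apriori}
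There is $\mu>0$, depending only on $\ct,\cn$, such that the following holds whenever $\E_h(0)\le\Lambda$.
\begin{enumerate}
\item $\dot\E_h=-D_h$ and $\E_h(t)\le\E_h(0)e^{-2\mu t}$.
\item $\|q\|_{H^1}+\|m^h\|+\|m^h_s\|_{1,h}+h^{-p}\|m^h-\tr_s\|\le CD_h^{1/2}$.
\item $\sigma^{1/2}|\dot X^h|_H+\sigma^{3/4}\|\dtb\|+\sigma\|\dtb\|_{1,h}\le Ce^{-\mu t}$.
\item $|\ddot X^h(t)|_H^2+\int_t^{t+1}\|\ddtb\|_{1,h}^2\le C_{t_0}$ for all $t\ge t_0>0$.
\item In the free and pinned cases, $\int_0^\infty\|\Delta_h\tb\|\,\|\dtb\|\d t\le C$.
\end{enumerate}
In particular, $D_h^{1/2}$ is bounded in $L^1(0,\infty)\cap L^2(0,\infty)$.
\end{proposition}

\begin{proof}
\textbf{Points 1 and 2.} The choice $U=\dot X^h$ in \eqref{eq:varh} gives $\dot\E_h=-D_h$, which is the energy identity of \cite{ALLM}. By \eqref{eq:q} and the conditions at $s=1$,
\[
2\E_h\le\|m^h\|_\infty^2\le\|q\|^2\le\|q_s\|^2\le\max(\ct,\cn)D_h .
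\]
This gives the exponential decay and the bounds on $q$ and $m^h$. Next, $\|m^h_s\|_{1,h}\le C\|\nu(\tb)\|_{1,h}\|Pq\|_{1,h}\le CD_h^{1/2}$. In the free and pinned cases, $m^h=I_h\tr_s$ and $m^h_s=\Delta_h\tb$, so Point 4 of Lemma \ref{lem:rec} bounds $m^h-\tr_s$. In the clamped case, $\tr_s=m_{i+1}$ on $L_i$, so $\|m^h-\tr_s\|\le h\|m^h_s\|$.

\textbf{Point 3.} Write $b=b_{\tb}$ and $z=|\dtb|_{1,h}$. By Lemma \ref{lem:b}, the norm of the form $\dot b$ is at most $C\|\dtb\|_{1,h}\le C(z+D_h^{1/2})$. Differentiating \eqref{eq:varh} gives
\begin{equation}\label{eq:diff}
b(\ddot X^h,U)+\dot b(\dot X^h,U)+a_h(\dtb,\psi)=0 .
\end{equation}
With $U=\dot X^h$ we find $\dot D_h+2z^2=-\dot b(\dot X^h,\dot X^h)$, hence
\[
\dot D_h+z^2\le C(1+D_h)D_h .
\]
With $U=\ddot X^h$ we find
\[
\frac{\d}{\d t}z^2+c|\ddot X^h|_H^2\le CD_h(z^2+D_h).
\]
Multiply these two inequalities by $t$ and $t^2$ respectively. Since $\int_0^1D_h\le\E_h(0)\le\Lambda$, Gronwall's lemma applied to the first and then to the second gives
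\begin{equation}\label{eq:smooth}
\sup_{0\le t\le1}\big(tD_h+t^2z^2\big)+\int_0^1\big(tz^2+t^2|\ddot X^h|_H^2\big)\d t\le C\E_h(0).
\end{equation}
The equation is autonomous, so for $t\ge1$ we can apply \eqref{eq:smooth} on $[t-1,t]$, with $\E_h(t-1)$ on the right. This bounds $|\dot X^h|_H$ and $\|\dtb\|_{1,h}$. The bound on $\|\dtb\|$ follows by interpolation (Lemma \ref{lem:b}, Point 1).

\textbf{Point 4.} Let $y=b(\ddot X^h,\ddot X^h)$. Differentiating \eqref{eq:diff} and taking $U=\ddot X^h$, we get
\[
\tfrac12\dot y+|\ddtb|_{1,h}^2=-\tfrac32\dot b(\ddot X^h,\ddot X^h)-\ddot b(\dot X^h,\ddot X^h).
\]
The norm of $\ddot b$ is at most $C(\|\ddtb\|_{1,h}+\|\dtb\|_{1,h}^2)$. For $t\ge t_0/2$, Point 3 and Young's inequality therefore give $\dot y+\|\ddtb\|_{1,h}^2\le C_{t_0}(1+y)$. By \eqref{eq:smooth} and its translates, the integral of $y$ over $[t-t_0/2,t]$ is at most $C_{t_0}$ for $t\ge t_0$. We conclude by Gronwall's lemma, started from a point of this interval where $y$ does not exceed its mean.

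\textbf{Point 5.} The integral over $(1,\infty)$ is bounded by Points 2 and 3. On $(0,1)$, interpolation and \eqref{eq:smooth} give
\[
\int_0^1t^{1/2}\|\dtb\|^2\le C\Big(\int_0^1D_h\Big)^{1/2}\Big(\int_0^1t\|\dtb\|_{1,h}^2\Big)^{1/2}\le C .
\]
An integration by parts in time, followed by Point 2 and \eqref{eq:smooth}, gives
\[
\int_0^1t^{-1/2}\|\Delta_h\tb\|^2=2\|\Delta_h\tb(1)\|^2+4\int_0^1t^{1/2}a_h(\Delta_h\tb,\dtb)\le C+C\int_0^1D_h^{1/2}\,t^{1/2}z\le C .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Solutions of the continuous model}

The class \eqref{eq:class} does not include a bound on the energy. We now show that such a bound is automatic.

\begin{proposition}\label{prop:weak}
Every solution on $[0,T]$ satisfies, for almost every $t$,
\begin{equation}\label{eq:universal}
\|m\|_\infty^2\le4\|n_s\|\le4\max(\ct,\cn)\|\dot r\| .
\end{equation}
Its energy is bounded, and $r=x+G\tau(\theta)$ for some $X=(x,\theta)\in L^\infty(0,T;V)\cap H^1(0,T;H)$ which satisfies \eqref{eq:var} for almost every $t$.
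\end{proposition}

\begin{proof}
By \eqref{eq:cont}, $\big(\frac12m^2+\tau(\theta)\cdot n\big)_s=\tau(\theta)\cdot n_s$. Integrating from $s=1$ gives \eqref{eq:universal}.

\textbf{Bound on the energy.} Put $F=(1+\E)^{1/4}$. Take two times at which \eqref{eq:cont} and the boundary conditions hold, and mark the second one by primes. Let $w=r'-r$ and $g=1+\|\dot r\|+\|\dot r'\|$. We claim that
\begin{equation}\label{eq:F}
|F'-F|\le Cg\|w\|,
\end{equation}
where $C$ depends only on $\ct,\cn$.

Suppose first that $\|w_s\|_\infty>1$. By \eqref{eq:universal}, $\|w_{ss}\|_\infty\le Cg^{1/2}$. The component of $w_s$ in some fixed direction then exceeds $1/2$ on an interval of length $cg^{-1/2}$. Hence $\|w\|\ge cg^{-3/4}$. Since $F+F'\le Cg^{1/4}$, \eqref{eq:F} follows.

Suppose now that $\|w_s\|_\infty\le1$, and choose the angles so that $\phi=\theta'-\theta$ satisfies $|\phi|\le\pi/3$. Both $\nu(\theta)\phi$ and $\nu(\theta')\phi$ equal $w_s+O(|w_s|^2)$. Integrating by parts twice, with vanishing boundary terms, we obtain
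\begin{align*}
2(\E'-\E)=(m+m',\phi_s)&=\big(\nu(\theta)\cdot n+\nu(\theta')\cdot n',\phi\big)\\
&=-(n_s+n_s',w)+O\big(g\|w_s\|^2\big).
\end{align*}
By \eqref{eq:interp}, $\|w_s\|^2\le C\|w\|(F^2+F'^2)$. Since $|F'-F|\le|\E'-\E|/(F^2+F'^2)$, we get \eqref{eq:F} again.

As $\dot r\in L^2(Q_T)$, \eqref{eq:F} implies $\int_0^{T-\rho}|F(t+\rho)-F(t)|\d t=O(\rho)$. So the integrable function $F$ coincides almost everywhere with a function of bounded variation, and it is essentially bounded.

\textbf{Variational formulation.} We now have $r\in C([0,T];L^2)\cap L^\infty(0,T;H^2)$. By \eqref{eq:interp}, $r_s$ is continuous on $Q_T$, so it has a continuous angle $\theta$. Point 3 of Lemma \ref{lem:b}, applied to nearby times, gives $X\in H^1(0,T;H)$. Write
\[
r(t')-r(t)=x(t')-x(t)+G\big(\tilde\nu\,(\theta(t')-\theta(t))\big),\qquad\tilde\nu=\int_0^1\nu\big((1-z)\theta(t)+z\theta(t')\big)\d z .
\]
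As $t'\to t$, $\tilde\nu$ stays bounded in $H^1$ and tends uniformly to $\nu(\theta(t))$. By Point 1 of Lemma \ref{lem:b} and the density of $Z\times L^2$ in $H$, the corresponding operators $H\to L^2$ converge strongly. Thus $\dot r=v_\theta(\dot X)$ for almost every $t$. For $U\in V$, the boundary conditions then give
\[
b_\theta(\dot X,U)=(n_s,v_\theta(U))=-(\nu(\theta)\cdot n,\psi)=(m_s,\psi)=-(\theta_s,\psi_s).\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For $U=(\xi,\psi)\in V$, define the residual of the reconstruction by
\[
\Res(U)=b_{\tr}(\dot{\hat X},U)+(\tr_s,\psi_s).
\]
We first estimate $\Res$. We then construct a solution, prove \eqref{eq:main1} and uniqueness, and finish with \eqref{eq:main2} and \eqref{eq:main3}.

We use the weighted norm $\langle U\rangle=\|\psi_s\|+\sigma^{-1/2}|U|_H$. By \eqref{eq:interp} and Lemma \ref{lem:b}, the field $\hat u=v_{\tr}(U)$ satisfies
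\begin{equation}\label{eq:u}
\|\hat u\|\le C|U|_H\le C\sigma^{1/2}\langle U\rangle,\qquad\|\hat u\|_{H^1}\le C\sigma^{1/4}\langle U\rangle,\qquad\|\hat u\|_\infty\le C\sigma^{3/8}\langle U\rangle .
\end{equation}

\begin{proposition}[Consistency]\label{prop:res}
Assume that $\E_h(0)\le\Lambda$.
\begin{enumerate}
\item There are nonnegative functions $\alpha(t),\beta(t)$ such that, for all $U\in V$,
\[
|\Res(U)|\le\alpha|U|_H+\beta\|\psi_s\|,\qquad\int_{h^4}^\infty\alpha\d t+\Big(\int_{h^4}^\infty\beta^2\d t\Big)^{1/2}\le Ch^p .
\]
\item For $t\ge t_0>0$ and $U\in V$,
\[
|\Res(U)|\le C_{t_0}h^p|U|_V,\qquad|\dot\Res(U)|\le C_{t_0}h^p\big(1+\|\ddtb\|_{1,h}\big)|U|_V .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar U=(\xi,J\psi)\in V_h$ and $\bar u=v_{\tb}(\bar U)$. Write $\hat K,\hat\nu$ and $\bar K,\bar\nu$ for $K,\nu$ evaluated at $\tr$ and at $\tb$. Subtracting \eqref{eq:varh}, tested with $\bar U$, gives $\Res=\Res_0+\Res_1+\Res_2+\Res_3$, where
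\begin{align*}
\Res_0&=(\tr_s,\psi_s)-a_h(\tb,J\psi),&\Res_1&=(\bar K\dot r^h,\hat u-\bar u),\\
\Res_2&=\big((\hat K-\bar K)\dot r^h,\hat u\big),&\Res_3&=\big(\hat K(\dot{\hat r}-\dot r^h),\hat u\big).
\end{align*}

\textbf{The terms $\Res_0$, $\Res_1$ and $\Res_2$.} By Lemma \ref{lem:rec}, $\Res_0=0$ in the clamped case, and $\Res_0=(\tr_s-m^h,\psi_s)$ otherwise. Lemma \ref{lem:alg} gives $\|\hat u-\bar u\|=\|G(\hat\nu\psi-\bar\nu J\psi)\|\le Ch^p\|\psi\|_{H^1}$. With Proposition \ref{prop:apriori}, we get
\[
|\Res_0|+|\Res_1|\le Ch^pD_h^{1/2}\big(\|\psi_s\|+|U|_H\big).
\]
This has the form required in Point 1, since $D_h^{1/2}$ is bounded in $L^1\cap L^2$.

Lemma \ref{lem:alg} also gives $\|\hat K-\bar K\|_*\le Ch^p$. By Proposition \ref{prop:apriori} and \eqref{eq:interp},
\[
\|\dot r^h\|_{H^1}\le C\sigma^{-3/4}e^{-\mu t},\qquad \|\dot r^h\|_\infty\le C\sigma^{-5/8}e^{-\mu t}.
\]
Using \eqref{eq:u}, we obtain
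\begin{equation}\label{eq:good}
|\Res_2|\le Ch^p\big(\|\dot r^h\|_{H^1}\|\hat u\|_\infty+\|\dot r^h\|_\infty\|\hat u\|_{H^1}\big)\le Ch^p\sigma^{-3/8}e^{-\mu t}\langle U\rangle .
\end{equation}
This has the required form too, since $\sigma^{-3/8}e^{-\mu t}\in L^2(0,\infty)$ and $\sigma^{-7/8}e^{-\mu t}\in L^1(0,\infty)$.

\textbf{The term $\Res_3$.} Set $\Psi=G^*(\hat K\hat u)$ and $f=\hat\nu\cdot\Psi$. Then $f(1)=0$ and $\|\Psi\|_{H^1}+\|f\|_{H^1}\le C|U|_H$. Since $\dot{\hat r}-\dot r^h=G(\hat\nu\dtr-\bar\nu\dtb)$,
\[
\Res_3=(\dtr-\dtb,f)+\big(\dtb\,(\hat\nu-\bar\nu),\Psi\big)=:\Res_3'+\Res_3'' .
\]
In the clamped case, Points 1 and 2 of Lemma \ref{lem:rec} give $|\Res_3|\le Ch\|\dtb\|\,|U|_H$. This is enough, as $\|\dtb\|$ is bounded in $L^1(0,\infty)$. We now treat the free and pinned cases.

We have $\|\Delta_h\tb\|^2=-a_h(\tb,\Delta_h\tb)\le CD_h^{1/2}\le C\sigma^{-1/2}$. Since $\|\tr_s\|_\infty\le\|\tr_{ss}\|\le C\|\Delta_h\tb\|$, it follows that $\|\hat\nu\|_{H^2}\le C\sigma^{-1/4}$. As $\|\Psi\|_{H^2}\le C\|\hat u\|_{H^1}$, \eqref{eq:u} yields
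\[
\|f\|_{H^1}\le C\sigma^{1/2}\langle U\rangle,\qquad\|f\|_{H^2}\le C\big(\|\hat\nu\|_{H^2}\|\Psi\|_{H^1}+\|\hat\nu\|_{H^1}\|\Psi\|_{H^2}\big)\le C\sigma^{1/4}\langle U\rangle .
\]
The function $\dtr-\dtb$ is orthogonal to $\Pi f$. Therefore, by Lemma \ref{lem:rec},
\[
|\Res_3'|\le Ch|\dtb|_{1,h}\;h^{3/2}\sigma^{3/8}\langle U\rangle\le Ch^{5/2}\sigma^{-5/8}e^{-\mu t}\langle U\rangle .
\]
The extra half power of $h$ exactly compensates for the singularity in time:
\[
h^{5/2}\int_{h^4}^\infty\sigma^{-9/8}e^{-\mu t}\d t\le Ch^2,\qquad h^5\int_{h^4}^\infty\sigma^{-5/4}e^{-2\mu t}\d t\le Ch^4 .
\]

Next, since $\dtb$ is constant on each cell,
\[
\Res_3''=\big(\dtb\,(\hat\nu-\bar\nu),\Psi-P\Psi\big)+\big(\dtb\,P(\hat\nu-\bar\nu),P\Psi\big).
\]
The first term is at most $Ch^2\|\dtb\|\|\Psi_s\|_\infty\le Ch^2\|\dtb\|\|\hat u\|_\infty$, so it obeys the bound \eqref{eq:good}. For the second, a Taylor expansion of $\nu$ at $\tb$ and Lemma \ref{lem:rec} give
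\[
\|P(\hat\nu-\bar\nu)\|\le\|P\tr-\tb\|+\|\tr-\tb\|_\infty\|\tr-\tb\|\le Ch^2\|\Delta_h\tb\| .
\]
The second term is thus at most $Ch^2\|\Delta_h\tb\|\|\dtb\|\,|U|_H$. Point 5 of Proposition \ref{prop:apriori} completes the proof of Point 1.

\textbf{Point 2.} Consider the elements $\Theta=(\tr,\tb)$ and $S=(\psi,J\psi)$ of $\A$. Then $\Res-\Res_0=\int_0^1(B_1-B_2)$, where
\[
(B_1,B_2)=K(\Theta)\big(\dot x^h+G(\nu(\Theta)\dot\Theta)\big)\cdot\big(\xi+G(\nu(\Theta)S)\big)\in\A .
\]
For $t\ge t_0$, the quantities $|\dot x^h|$, $|\ddot x^h|$ and $\|\dot\Theta\|_\A$ are at most $C_{t_0}$, and $\|\ddot\Theta\|_\A\le C\|\ddtb\|_{1,h}$. Lemma \ref{lem:alg} gives the two bounds for $\Res-\Res_0$.

The term $\Res_0$ has already been bounded. In the free and pinned cases, Lemma \ref{lem:rec} gives $|\dot\Res_0|\le Ch^2|\Delta_h\dtb|_{1,h}\|\psi_s\|$, and $\Delta_h\dtb=-\partial_t(\bar\nu\cdot Pq)$. Now $\ddot r^h=v_{\tb}(\ddot X^h)-G(\tau(\tb)\dtb^{\,2})$ is bounded in $L^2$ for $t\ge t_0$. So $\dot q$ is bounded in $H^1$, and $|\Delta_h\dtb|_{1,h}\le C_{t_0}$.
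\end{proof}

\begin{proposition}[Existence]\label{prop:exist}
If $\E^0\le\Lambda$, there is a global solution with $r(0)=r^0$. Its configuration $X$ belongs to $C^1((0,\infty);V)$. With $D=b_\theta(\dot X,\dot X)$, it satisfies $\dot\E=-D$ for $t>0$, $\E(t)\to\E^0$ as $t\to0$, $\E(t)\le\E^0e^{-2\mu t}$, and
\begin{equation}\label{eq:contbounds}
\sigma^{1/2}|\dot X|_H+\sigma|\dot X|_V\le Ce^{-\mu t},\qquad|\ddot X(t)|_H^2+\int_t^{t+1}|\ddot X|_V^2\le C_{t_0}\quad\text{for a.e. }t\ge t_0 .
\end{equation}
\end{proposition}

\begin{proof}
Take the canonical data. By Lemma \ref{lem:rec} and Proposition \ref{prop:apriori}, $\hat X$ is bounded in $L^\infty(0,T;V)\cap H^1(0,T;H)$ for each $T$, and it satisfies \eqref{eq:contbounds}. By \eqref{eq:interp} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on each $Q_T$. The limit $X$ has $X(0)=(x^0,\theta^0)$, and it inherits these bounds and the decay of the energy.

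On compact subsets of $(0,\infty)$, $\dot{\hat X}$ converges weakly in $L^2$ with values in $V$, and $\Res\to0$ by Proposition \ref{prop:res}. So $X$ satisfies \eqref{eq:var}. Define $r=x+G\tau(\theta)$, $m=\theta_s$ and $n=-\int_s^1K(\theta)\dot r$. In the free case, the choice $U=(\xi,0)$ gives $n(t,0)=0$. The choice $U=(0,\psi)$ then gives $(m,\psi_s)=(\nu(\theta)\cdot n,\psi)$ for all admissible $\psi$. This is the moment balance together with the boundary conditions on $m$. Thus $(r,m,n)$ is a solution in the class \eqref{eq:class}.

The regularity in time follows from \eqref{eq:contbounds}, and $U=\dot X$ gives $\dot\E=-D$. Finally, $\E(t)\to\E^0$ follows from $\E(t)\le\E^0$ and weak lower semicontinuity.
\end{proof}

\noindent\textbf{Proof of \eqref{eq:main1} and of uniqueness.}
Let $X$ be the configuration of any solution on $[0,T]$ with $r(0)=r^0$. By Proposition \ref{prop:weak}, after enlarging $\Lambda$ if necessary, its energy is at most $\Lambda$. No enlargement is needed for the solution of Proposition \ref{prop:exist}. Put
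\[
\varepsilon=\delta_h+h^p,\qquad\Phi=\hat X-X,\qquad\phi=\tr-\theta .
\]
By \eqref{eq:rhat} and Lemma \ref{lem:b}, we may shift $\theta$ by a multiple of $2\pi$ so that $|\Phi(0)|_H\le C\varepsilon$. Subtracting \eqref{eq:var} from the definition of $\Res$ gives
\begin{equation}\label{eq:err}
b_{\tr}(\dot\Phi,U)+(\phi_s,\psi_s)=\Res(U)-(b_{\tr}-b_\theta)(\dot X,U).
\end{equation}
Let $y=b_{\tr}(\Phi,\Phi)$, which is comparable to $|\Phi|_H^2$, and let $u=v_{\tr}(\Phi)$. With $U=\Phi$ in \eqref{eq:err},
\[
\tfrac12\dot y+\|\phi_s\|^2=\Res(\Phi)-(b_{\tr}-b_\theta)(\dot X,\Phi)-\big(K(\tr)u,G(\tau(\tr)\dtr\phi)\big)+\tfrac12\big(\dtr K'(\tr)u,u\big).
\]
By Lemma \ref{lem:b}, the two middle terms on the right are bounded by
\[
C\big(|\dot X|_H+|\dot X^h|_H\big)\,\|\phi\|_{H^1}|\Phi|_H .
\]
By \eqref{eq:u}, the last term is bounded by $C\|\dtr\|\|u\|\|u\|_\infty\le C\sigma^{-3/8}e^{-\mu t}|\Phi|_H\langle\Phi\rangle$. We use Proposition \ref{prop:res}, the inequalities $\|\phi\|_{H^1}\le C(\|\phi_s\|+|\Phi|_H)$ and $\sqrt y\le h^p+h^{-p}y$, and Young's inequality. We obtain
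\begin{equation}\label{eq:gron}
\dot y+\|\phi_s\|^2\le C\omega\,y+C\big(h^p\alpha+\beta^2\big),
\end{equation}
where
\[
\omega=|\dot X|_H+|\dot X|_H^2+D_h^{1/2}+D_h+\sigma^{-7/8}e^{-\mu t}+h^{-p}\alpha .
\]

Let $M=\int_0^T(|\dot X|_H+|\dot X|_H^2)\d t$, which is finite. Then $\int_{h^4}^T\omega\le M+C$. The initial layer needs no equation: for $t\le h^4$,
\[
|\Phi(t)|_H\le|\Phi(0)|_H+h^2\|\dot\Phi\|_{L^2(0,T;H)}\le C(1+M)\varepsilon,\qquad\int_0^{t}\|\phi_s\|^2\le Ch^4 .
\]
Gronwall's lemma applied to \eqref{eq:gron} on $[h^4,T]$ now gives
\begin{equation}\label{eq:Phi}
\sup_{[0,T]}|\Phi|_H^2+\int_0^T\|\phi_s\|^2\d t\le Ce^{CM}\varepsilon^2 .
\end{equation}
Moreover, $\|r^h-r\|\le Ch^p+C|\Phi|_H$ and $\|m^h-m\|\le Ch^pD_h^{1/2}+\|\phi_s\|$.

It follows that every solution with initial curve $r^0$ is the limit of the $N$-link solutions with canonical data. Since $r$ determines $m$ and $n$, the solution is unique. It is therefore the one of Proposition \ref{prop:exist}, for which $M\le C$ independently of $T$. This proves \eqref{eq:main1}.

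\medskip
\noindent\textbf{Proof of \eqref{eq:main2} and \eqref{eq:main3}.}
In this step, constants may depend on $t_0$, and we may assume $t_0\le1$. Fix $t_1\ge t_0$ and work on $I=[t_1-t_0/2,t_1]$. On this interval, $|\dot X|_V$, $|\dot{\hat X}|_V$ and $|\ddot X|_H$ are bounded. The function $\rho=1+\|\ddtb\|_{1,h}$ satisfies $\int_I\rho^2\le C$, and $\int_I|\Phi|_V^2\le C\varepsilon^2$ by \eqref{eq:Phi}.

The choice $U=\dot\Phi$ in \eqref{eq:err}, with Point 2 of Proposition \ref{prop:res}, gives
\begin{equation}\label{eq:e1}
\frac{\d}{\d t}\|\phi_s\|^2+c|\dot\Phi|_H^2\le Ch^p|\dot\Phi|_V+C|\Phi|_V^2 .
\end{equation}
By Lemma \ref{lem:b}, for fixed $U$,
\[
\big|\partial_t\big[(b_{\tr}-b_\theta)(\dot X,U)\big]\big|\le C\big(|\Phi|_V+|\dot\Phi|_V\big)|U|_H .
\]
We differentiate \eqref{eq:err} in time and then take $U=\dot\Phi$. For $y_1=b_{\tr}(\dot\Phi,\dot\Phi)$, Young's inequality gives
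\begin{equation}\label{eq:e2}
\dot y_1+c|\dot\Phi|_V^2\le C\big(|\dot\Phi|_H^2+|\Phi|_V^2+h^{2p}\rho^2\big).
\end{equation}
Let $\chi=t-t_1+t_0/2$ and $Y=\chi^2y_1+A\chi\|\phi_s\|^2$. For a large enough constant $A$, the term $cA\chi|\dot\Phi|_H^2$ from \eqref{eq:e1} absorbs $2\chi y_1+C\chi^2|\dot\Phi|_H^2$. In turn, $CA\chi h^p|\dot\Phi|_V\le c\chi^2|\dot\Phi|_V^2+C'h^{2p}$, and the first of these terms is absorbed by \eqref{eq:e2}. Hence $\dot Y\le C(|\Phi|_V^2+h^{2p}\rho^2)$. Integrating over $I$, we get
\begin{equation}\label{eq:Phi2}
|\dot\Phi(t_1)|_H+|\Phi(t_1)|_V\le C\varepsilon .
\end{equation}

The bound on $m^h-m$ follows from \eqref{eq:Phi2} and Point 2 of Proposition \ref{prop:apriori}. By \eqref{eq:Phi2} and Lemma \ref{lem:b},
\[
\|\dot{\hat r}-\dot r\|+\|K(\tr)\dot{\hat r}-K(\theta)\dot r\|\le C\varepsilon .
\]
The pairs $(\nu(\tr)\dtr,\nu(\tb)\dtb)$ and $(K(\tr)\dot{\hat r},K(\tb)\dot r^h)$ are bounded in $\A$. Consequently,
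\[
\|\dot{\hat r}-\dot r^h\|+\|K(\tr)\dot{\hat r}-K(\tb)\dot r^h\|_*\le Ch^p .
\]
Thus $\|\dot r^h-\dot r\|\le C\varepsilon$ and, integrating from $s=1$, $\|q-n\|\le C\varepsilon$. Since $n^h=I_hq$, we also have $\|n^h-q\|\le Ch^2\|\dtb\|\le Ch^2$. This proves \eqref{eq:main2}.

Finally, $\|\tb-\theta\|\le C(\varepsilon+h)$, which bounds $r^h_s-r_s$. We have $n^h_s=P(K(\tb)\dot r^h)$ and $m^h_s=-P(\nu(\tb)\cdot q)$. The functions to which $P$ is applied are within $C(\varepsilon+h)$ of $n_s$ and $-m_s$ in $L^2$, and $n_s$, $m_s$ are bounded in $H^1$. This proves \eqref{eq:main3} and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor}}

By Proposition \ref{prop:apriori}, the family is bounded in the stated spaces. By Theorem \ref{thm:main}, it converges strongly on $(t_0,T)$ for each $t_0>0$. This gives weak convergence on $(0,T)$.

Now $|r^h_s|=1$, $D_h$ is comparable to $\|\dot r^h\|^2$, and $\|m^h\|_{H^1}^2+\|n^h\|_{H^1}^2\le CD_h$. The convergence is therefore strong if and only if
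\[
\lim_{t_0\to0}\ \limsup_{h\to0}\int_0^{t_0}D_h\d t=0 .
\]
The integral equals $\E_h(0)-\E_h(t_0)$. We have $\E_h(t_0)\to\E(t_0)$ by \eqref{eq:Phi2}, and $\E(t_0)\to\E^0$ as $t_0\to0$. So the condition reads $\limsup\E_h(0)=\E^0$. The same identity shows that $\liminf\E_h(0)\ge\E^0$ always holds. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The next lemma uses the classical Dirichlet quotient method, see \cite{FS}.

\begin{lemma}\label{lem:quot}
If $\E^0>0$, then $\E(t)>0$ for all $t$. In the clamped case, moreover, $m(\cdot,0)$ does not vanish almost everywhere on $(0,\infty)$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $\E>0$ on $[0,t_0]$. As long as $\E>0$, set $Q=D/(2\E)$. By \eqref{eq:var} and its time derivative,
\[
D=-(\theta_s,\dot\theta_s),\qquad\dot D=-2\|\dot\theta_s\|^2-\dot b_\theta(\dot X,\dot X).
\]
The first identity gives $\|\dot\theta_s+Q\theta_s\|^2=\|\dot\theta_s\|^2-QD$. Hence
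\[
\dot Q+\frac{\|\dot\theta_s+Q\theta_s\|^2}{\E}=-\frac{\dot b_\theta(\dot X,\dot X)}{2\E}\le C|\dot X|_V\,Q .
\]
By \eqref{eq:contbounds}, $|\dot X|_V$ is integrable on $(t_0,\infty)$, so $Q$ is bounded there. Since $\dot\E=-2Q\E$, the energy never vanishes. It also follows that $\|\dot\theta_s+Q\theta_s\|^2/\E$ is integrable on $(t_0,\infty)$.

In the clamped case, suppose that $m(t,0)=0$ for almost every $t$. Choose such times $t_k\to\infty$ along which $\|\dot\theta_s+Q\theta_s\|^2/\E\to0$ and $Q\to Q_\infty\ge0$. Since $\|\theta_{ss}\|^2\le CD=2CQ\E$, the functions $\theta/\|\theta_s\|$ at the times $t_k$ are bounded in $H^2$. A subsequence converges in $C^1$ to some $\zeta$, with
\[
\|\zeta_s\|=1,\qquad\zeta(0)=\zeta_s(0)=\zeta_s(1)=0 .
\]
Along it, $\dot\theta/\|\theta_s\|\to-Q_\infty\zeta$ and $\theta\to0$ in $H^1$. Dividing \eqref{eq:var} by $\|\theta_s\|$ and passing to the limit, we find
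\[
(\zeta_s,\psi_s)=\cn Q_\infty(G\zeta,G\psi)\qquad\text{for all admissible }\psi .
\]
Thus $w=G\zeta$ solves $w_{ssss}=\kappa^4w$ with $\kappa=(\cn Q_\infty)^{1/4}$, and $w(0)=w_s(0)=w_{ss}(0)=0$. So $w$ is a multiple of $\sinh\kappa s-\sin\kappa s$, or of $s^3$ if $\kappa=0$. These functions have a positive second derivative at $s=1$, whereas $w_{ss}(1)=0$. Hence $w=0$, which contradicts $\|\zeta_s\|=1$.
\end{proof}

\noindent\textbf{Point 1.}
Let $P_1$ be the $L^2$ projection onto the functions that are affine on each cell. For $f\in H^2$,
\[
\lim_{h\to0}h^{-2}\|f-P_1f\|=\|f_{ss}\|/\sqrt{720}.
\]
Indeed, this is an exact identity for quadratic polynomials. It extends to smooth $f$ by Taylor's formula, and to $H^2$ by density, since $\|f-P_1f\|\le Ch^2\|f_{ss}\|$.

For $t>0$, the functions $r,\dot r,m,n$ belong to $H^2$, and their discrete counterparts are piecewise affine. It remains to see that none of them is affine. We know from Lemma \ref{lem:quot} that $m\ne0$.
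\begin{itemize}
\item We have $\|r_{ss}\|=\|m\|>0$, and $m$ is not affine because it vanishes at both ends.
\item We have $n(1)=0$, and either $n(0)=0$ (free) or $n_s(0)=0$ (pinned). If $n$ were affine, it would vanish, and so would $m$.
\item If $\dot r$ were affine, then $\dot\theta_s=\nu(\theta)\cdot\dot r_{ss}=0$. This would give $D=-(\theta_s,\dot\theta_s)=0$, and then $m=0$ by \eqref{eq:universal}.
\end{itemize}

\medskip
\noindent\textbf{Point 2.}
By Lemma \ref{lem:quot}, there is an interval $I=(t_0,T)$, with $t_0>0$, on which $m(\cdot,0)$ does not vanish almost everywhere. Suppose that $\sup_t\|r^h-r\|=o(h)$ along a subsequence. Then $\varepsilon=O(h)$. By \eqref{eq:Phi}, $\phi/h$ is bounded in $L^2(I;H^1)$, and it vanishes at $s=0$. We identify its weak limit by writing $\phi=(\tr-\tb)+(\tb-\theta)$.

First, $(\tr-\tb)/h=\{s/h\}\,\tr_s$, where $\{\cdot\}$ is the fractional part. Since $\tr_s\to m$ strongly in $L^2(I\times(0,1))$, this converges weakly to $m/2$. Second, $(\tb-\theta)/h$ is bounded in $L^2(I\times(0,1))$, and
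\[
\nu(\theta)\,\frac{\tb-\theta}h=\partial_s\frac{r^h-r}h+O\Big(\frac{|\tb-\theta|^2}h\Big).
\]
The right-hand side tends to $0$ in the sense of distributions, so $(\tb-\theta)/h$ converges weakly to $0$.

Therefore $\phi/h\rightharpoonup m/2$ in $L^2(I;H^1)$. Taking the trace at $s=0$ gives $m(\cdot,0)=0$ on $I$, a contradiction.

\medskip
\noindent\textbf{Point 3.}
By \eqref{eq:universal}, every solution satisfies $\dot\E=-D\le-c_*\E^2$, where $c_*>0$ depends only on $\ct,\cn$. Hence
\begin{equation}\label{eq:1/t}
\E(t)\le\frac1{c_*t},\qquad\text{whatever the initial energy.}
\end{equation}
After a rigid motion, $r^0(s)=(s-\frac12,0)^\intercal$. We insert a small loop in the middle of this segment. For $0<\ell<\frac12$, let $\theta^0_\ell$ equal $0$ on $[0,\frac12-\ell]$, equal $2\pi$ on $[\frac12+\ell,1]$, and be affine in between. The curve $r^0_\ell=G\tau(\theta^0_\ell)$ has energy $\pi^2/\ell$. Let $r_\ell$ be the corresponding solution and $\theta_\ell$ its continuous angle.

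System \eqref{eq:cont} with free ends is invariant under
\[
r(t,s)\mapsto\operatorname{diag}(-1,1)\,r(t,1-s),\qquad\theta(t,s)\mapsto2\pi-\theta(t,1-s),
\]
and so is the initial curve. By uniqueness, $\theta_\ell(t,\frac12)=\pi$ for all $t$. Thus $w=r_\ell(t)-r^0$ satisfies $|w_s(\frac12)|=2$, while $\|w_s\|_{H^1}\le2+(2/c_*t)^{1/2}$ by \eqref{eq:1/t}. By \eqref{eq:interp},
\[
\|r_\ell(t)-r^0\|\ge c(t)>0,\qquad\text{with }c(t)\text{ independent of }\ell .
\]

Let $r^h_\ell$ be the $N$-link solution with the canonical data of $r^0_\ell$. Theorem \ref{thm:main} gives $\sup_t\|r^h_\ell-r_\ell\|\le C(\ell)h^2$. Choose $\ell=\ell_N\to0$ so slowly that $\pi^2/\ell_N\le\Lambda_N$ for large $N$ and $C(\ell_N)h^2\to0$. For the finitely many remaining values of $N$, take straight data. Then $\E_h(0)\le\Lambda_N$. The initial tangent of the chain differs from $r^0_s$ only on a set of measure at most $2\ell_N+2h$, so $r^h(0)\to r^0$ in $H^1$. Nevertheless, $\liminf\|r^h(t)-r^0\|\ge c(t)$ for every $t>0$. \qed

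\section{Discussion}\label{sec:disc}

For a passive planar filament, Theorems \ref{thm:main} and \ref{thm:sharp} determine the order of the $N$-link approximation under each of the three boundary conditions. They also show that a uniform energy bound is the right hypothesis among conditions on the size of the initial energy. We have not tried to optimize the dependence of the constants on $\Lambda$ or $t_0$. The following questions are not treated here.

\paragraph{A second-order clamp.} The loss of one order in the clamped case comes from freezing the whole first link, which in effect imposes the angle at $s=h/2$ instead of $s=0$. A natural remedy is to let this link rotate and to attach it to the wall by a spring twice as stiff as the others. We expect this to restore second order, but we have not proved it.

\paragraph{Initial curves with corners.} The counterexample in Theorem \ref{thm:sharp} hides a full turn in a small region. It does not rule out convergence for curves of infinite energy whose tangent angle is continuous or has small jumps, provided the discrete angles approximate it in a suitable sense.

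\paragraph{Active filaments.} With a time-dependent preferred curvature, the energy no longer decays, and large periodic solutions exist \cite{AO}. Estimates on bounded time intervals should be within reach of the present method. Uniformity in time cannot be expected for the position, since an error on the swimming speed accumulates.

\paragraph{Three-dimensional motion and nonlocal drag.} Our proof uses the fact that the energy is quadratic in the tangent angle, which is specific to planar motion. It also uses a local drag law. Well-posedness theories are available for three-dimensional rods \cite{AO} and for a nonlocal drag \cite{Ohm}, and it would be interesting to find the order of the corresponding link models.

\end{document}
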